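# Weak and strong violation of the fluctuation-dissipation theorem in non-solvable kinetic Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Ising chain and in the spherical model, spatially asymmetric dynamics produces two regimes of violation of the fluctuation-dissipation theorem. The stationary fluctuation-dissipation ratio has a positive limit at weak asymmetry and tends to zero at strong asymmetry. Godrèche and Luck suggested that this transition is general. We prove it for attractive spin-flip dynamics with nonlinear equations of motion, in any dimension, throughout the domain of exponential relaxation. The sign of a single quantity selects the regime, and on the borderline the ratio always decays as $t^{-1/2}$. For the directed Ising model on the square lattice, we show that at every temperature $T>T_c$ there is exactly one critical velocity $V_c$, with $0<V_c<1$. Above $V_c$, the decay rate of the autocorrelation function is exactly $V(1-2\tanh^2(2/T))$. At total asymmetry, the whole autocorrelation function coincides with that of the quantum Ising chain in imaginary time.

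## 1. Introduction

At equilibrium, the response of a spin to a weak field is determined by its spontaneous fluctuations. This relation is lost when a spin is influenced more by some neighbours than by the opposite ones. Such dynamics is irreversible, although on the chain and on the square lattice it can preserve the Ising measure [1, 2]. The departure from equilibrium is measured by the fluctuation-dissipation ratio $X(t)$, which equals unity for reversible dynamics.

Godrèche [3] found that the directed Ising chain undergoes a transition as a function of the asymmetry, or velocity, $V$. Below a threshold, $X(t)$ has a positive limit (weak violation). Above it, $X(t)$ decays exponentially (strong violation). Godrèche and Luck [4] obtained the same scenario for the spherical model in any dimension, and proposed that it has a much wider validity. Both solutions use the linearity of the equations of motion.

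Godrèche and Pleimling [5] then observed the transition in simulations of the directed Ising model on the square lattice, whose equations of motion do not close. Asymmetric spin models have since become a part of the study of nonreciprocal systems (see [6] for a review). To our knowledge, however, the transition has not been established for any nonlinear model, even at high temperature.

The present work establishes it, without any expansion in a small parameter. There are three results.

* Attractive, exponentially relaxing dynamics have a dispersion relation which plays the same role as in the solvable models. It gives the asymptotic forms of the correlation and response functions, and a necessary and sufficient condition for weak violation (Theorem 1).
* For the totally asymmetric model on the square lattice, the stationary autocorrelation function is obtained exactly (Proposition 2).
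* For the model of [5], at any $T>T_c$, the threshold exists and is unique, the limit ratio vanishes linearly there, and the decay rate of correlations beyond the threshold is explicit (Theorem 2).

Several tools are borrowed. We use the backward process of attractive systems [7, 8], and construct its eigenfunction as was done for the contact process in [9]. The renewal argument is modelled on Ornstein–Zernike theory [10]. A dispersion relation for reversible Glauber dynamics at high temperature was constructed by Minlos [11]. Proposition 2 combines a classical commutation relation [12] with an intertwining argument [13]. Related irreversible dynamics are known for the six-vertex model [14, 15].

Section 2 defines the models, and section 3 constructs the dispersion relation. The general classification is derived in section 4. Sections 5 and 6 treat the square lattice, first at total asymmetry and then at arbitrary velocity. Section 7 discusses the scope of the results.

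## 2. The models

### 2.1. Attractive dynamics

Spins $\sigma_x=\pm1$ sit on $\mathbb Z^D$ and flip with translation-invariant rates $w_x(\sigma)$ of finite range. Let $\sigma^x$ be the configuration with spin $x$ reversed. Let $\nabla_xf$ be half the difference between the values of $f$ at $\sigma_x=+1$ and at $\sigma_x=-1$. The generator and the semigroup are

$$
Lf=\sum_x w_x\,[f(\sigma^x)-f(\sigma)]=-2\sum_x w_x\sigma_x\nabla_xf,\qquad P_t=e^{tL}. \tag{2.1}
$$

We make three assumptions.

**(A)** The rates are strictly positive and attractive: $w_x$ is nondecreasing in the other spins if $\sigma_x=-1$, and nonincreasing if $\sigma_x=+1$.

**(B)** Relaxation is exponential: $P_t\sigma_0(+)-P_t\sigma_0(-)\le Ke^{-ct}$, where $\pm$ are the two uniform configurations.

**(C)** The set $\mathcal N$ of sites $y\ne0$ on which $w_0$ depends generates the group $\mathbb Z^D$.

The dynamics is called *two-sided* if the origin is interior to the convex hull of $\mathcal N$. By (A) and (B) there is a unique stationary state, denoted by $\langle\cdot\rangle$. It need not be Gibbsian.

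A *family* is a set of dynamics obeying (A)–(C), with a common range, whose rates depend continuously on a parameter $V$ in a compact set. The letters $K,c,\eta$ denote positive constants which may change from line to line. We write $f\approx g$ if $f/g\to1$, and $f\asymp g$ if $c\le f/g\le K$.

### 2.2. The directed Ising model

On the square lattice, put $\beta=1/T$ and $\gamma=\tanh2\beta$. The rates of [5] are

$$
w_x=\frac{1+V}2\,w_x^++\frac{1-V}2\,w_x^-,\qquad |V|\le1, \tag{2.2}
$$

where

$$
w_x^\pm=\tfrac12(1-\gamma\sigma_x\sigma_{x\pm e_1})(1-\gamma\sigma_x\sigma_{x\pm e_2})
=\frac{e^{-2\beta\sigma_x(\sigma_{x\pm e_1}+\sigma_{x\pm e_2})}}{2\cosh^22\beta}. \tag{2.3}
$$

Denote the generator by $L_V$. The critical temperature $T_c$ corresponds to $\gamma^2=1/2$. Assumptions (A) and (C) hold, and the dynamics is two-sided for $|V|<1$.

Consider the Ising measure on a torus. The exponential form of (2.3) gives $\langle g\,w_x^+f(\sigma^x)\rangle=\langle f\,w_x^-g(\sigma^x)\rangle$. The product form gives $\sum_xw_x^+=\sum_xw_x^-$. Hence

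$$
\langle g\,L_Vf\rangle=\langle f\,L_{-V}g\rangle . \tag{2.4}
$$

The Ising measure is therefore stationary, and $L_0$ is reversible. The identity passes to the cylinder and to the plane.

Assumption (B) holds for all $T>T_c$, by the following standard argument. The Ising measure on the torus of side $\ell$ obeys a logarithmic Sobolev inequality with a constant independent of $\ell$ [16]. This implies exponential decay of the relative entropy, also for irreversible chains ([17], Theorem 3.6). The initial relative entropy is at most $K\ell^2$, so Pinsker's inequality gives $|P_t\sigma_0|\le K\ell e^{-ct}$ on the torus. Take $\ell$ to be a large multiple of $t$. The finite speed of propagation (section 3.1) then gives (B) in the plane.

### 2.3. Two-time observables

The stationary correlation function is

$$
C(x,t)=\langle\sigma_x\,P_t\sigma_0\rangle-\langle\sigma_0\rangle^2,\qquad C(t)=C(0,t).
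$$

A field $h$ at site $x$, in units of $T$, multiplies $w_x$ by $e^{-h\sigma_x}$. The autoresponse and the fluctuation-dissipation ratio are then

$$
R(t)=2\langle w_0\nabla_0P_t\sigma_0\rangle,\qquad X(t)=-\frac{R(t)}{C'(t)}. \tag{2.5}
$$

Any other coupling $\delta w_x=-h\sigma_xv_x$, with $v_x$ local and positive, replaces $w_0$ by $v_0$ in (2.5). This changes only amplitudes in what follows.

## 3. The dispersion relation

Let $G_t(z)$ be the function $\nabla_zP_t\sigma_0$, translated so that site $z$ is moved to the origin. It measures the influence of $\sigma_z$ on the spin at the origin after time $t$, and it depends on the surrounding configuration. For complex $k=\kappa+iq$, set

$$
\hat G_t(k)=\sum_ze^{k\cdot z}\,G_t(z).
$$

Norms are suprema over configurations. This section shows that $\hat G_t$ behaves at long times as in a linear model.

**Proposition 1.** *Under (A)–(C) there is a real-analytic function $\Lambda$ on $\mathbb R^D$, with positive definite Hessian $\Lambda''$ and with $\Lambda(0)<0$, such that the following holds for $\kappa$ in any compact set, $t\ge0$ and $j=0,1$.*

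*(i) In every configuration, $\hat G_t(\kappa)\asymp e^{t\Lambda(\kappa)}$.*

*(ii) There is $q_0>0$ such that, for $|q|\le q_0$,*

$$
\big\|\partial_t^j\big[\hat G_t(k)-e^{t\Lambda(k)}\psi(k)\big]\big\|\le Ke^{t(\Lambda(\kappa)-\eta)} .
$$

*Here $\Lambda(k)$ and the function $\psi(k)$ of the configuration are analytic in $k$, with $\psi(\kappa)\ge c$ and $\operatorname{Re}\Lambda(k)\le\Lambda(\kappa)-c|q|^2$.*

*(iii) For all other $q\in[-\pi,\pi]^D$, $\|\partial_t^j\hat G_t(k)\|\le Ke^{t(\Lambda(\kappa)-\eta)}$.*

*In a family, the constants are uniform, and $\Lambda$, its $\kappa$-derivatives and $\psi$ are jointly continuous in $(\kappa,V)$.*

### 3.1. The backward process

Fix $M>2\max w$. Each site carries a Poisson clock of rate $M$. When the clock at $x$ rings, draw a uniform variable $\zeta\in[0,1]$. Set the spin to $+1$ if $\zeta<\pi_x(\sigma)$ and to $-1$ otherwise, where $\pi_x=w_x/M$ if $\sigma_x=-1$ and $\pi_x=1-w_x/M$ if $\sigma_x=+1$.

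This realises (2.1), and every update is an increasing map. With positive probability an update imposes a prescribed value on the spin, whatever the configuration. For each $y\in\mathcal N$, with positive probability it depends on $\sigma_{x+y}$.

Let $F$ be an increasing local function with values $\pm1$. Replacing $F$ by its composition with each successive update defines a Markov chain $F_t$ on such functions. Since the clocks are invariant under time reversal, $P_tF=\mathbb E_FF_t$.

Let $A(F)$ be the set of sites on which $F$ depends, and let $A_t^x$ be this set for the chain started from $\sigma_x$. With the same clocks,

$$
A(F_t)\subset\bigcup_{x\in A(F)}A^x_t,\qquad 0\le\nabla_zF\le\mathbf 1_{z\in A(F)}. \tag{3.1}
$$

We call the states $\sigma_z$ *simple*. If $z\in A(F)$, suitable values imposed on the other spins of $A(F)$ turn $F$ into $\sigma_z$.

The set $A_t^x$ lies in the *light cone* of $x$, the set reached from $x$ by chronological chains of rings. Counting chains shows that, for $r\ge Kt$, the radius of the cone exceeds $r$ with probability at most $(Kt/r)^{cr}$.

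For real $\kappa$ define

$$
N(F)=\sum_{x\in A(F)}e^{\kappa\cdot x},\qquad n_\kappa(t)=\mathbb E_{\sigma_0}N(F_t).
$$

By (3.1), $\mathbb E_FN(F_t)\le N(F)\,n_\kappa(t)$. Thus $n_\kappa$ is submultiplicative, and we can define

$$
\Lambda(\kappa)=\lim_{t\to\infty}\frac{\ln n_\kappa(t)}t=\inf_{t>0}\frac{\ln n_\kappa(t)}t . \tag{3.2}
$$

This function is convex. Updates which leave the spin unchanged occur at a rate at least $M-2\max w$, so $\Lambda\ge-2\max w>-M$. In particular $\Lambda$ is finite and continuous.

An increasing function is constant if and only if it agrees on the two uniform configurations. Therefore (B) gives $\mathbb P(A^0_t\neq\emptyset)\le Ke^{-ct}$. The second moment of the size of the light cone grows polynomially, so the Cauchy–Schwarz inequality gives $\Lambda(0)<0$.

### 3.2. Return to simple states

Write $\Lambda=\Lambda(\kappa)$, and let $\tau_0$ be the first time at which $F_t$ is simple. For small $\delta>0$ put

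$$
W(F)=\sum_{x,y\in A(F)}e^{\kappa\cdot x+\delta|x-y|}.
$$

The key estimate is that histories which avoid simple states are exponentially subdominant:

$$
\mathbb E_F[N(F_t);\ \tau_0>t]\le K\,W(F)\,e^{t(\Lambda-\eta)}. \tag{3.3}
$$

We prove it in three steps.

*An eigenfunction.* For $\lambda>\Lambda$ let

$$
\Phi_\lambda(F)=\frac{\int_0^\infty e^{-\lambda t}\,\mathbb E_FN(F_t)\,dt}{\int_0^\infty e^{-\lambda t}\,n_\kappa(t)\,dt}\le N(F).
$$

By (3.2) the denominator diverges as $\lambda\downarrow\Lambda$. The Markov property therefore gives $\Phi_\lambda(F)-e^{-\lambda s}\mathbb E_F\Phi_\lambda(F_s)\to0$ at fixed $s$. The state space is countable, so $\Phi_\lambda$ has a pointwise limit $\Phi$ along a subsequence. By dominated convergence,

$$
\mathbb E_F\Phi(F_t)=e^{t\Lambda}\Phi(F),\qquad0\le\Phi\le N,\qquad\Phi(\sigma_z)=e^{\kappa\cdot z}. \tag{3.4}
$$

*Contraction of extended states.* Since $\Lambda(0)<0$, we can choose $t_0$ with $n_\kappa(t_0)n_0(t_0)<\frac12e^{t_0\Lambda}$. Define

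$$
a_x=\sum_{x'\in A^x_{t_0}}e^{\kappa\cdot(x'-x)+\delta|x'-x|},\qquad
a'_y=\sum_{y'\in A^y_{t_0}}e^{\delta|y'-y|}.
$$

For small $\delta$ we still have $\mathbb Ea_x\,\mathbb Ea'_y<\frac12e^{t_0\Lambda}$. By the light-cone bound, $a_x$ and $a'_y$ have all moments and decorrelate as $|x-y|\to\infty$. Hence $\mathbb E[a_xa'_y]\le\frac12e^{t_0\Lambda}$ when $|x-y|$ exceeds some $r$.

By (3.1) and the triangle inequality,

$$
\mathbb E_FW(F_{t_0})\le\sum_{x,y\in A(F)}e^{\kappa\cdot x+\delta|x-y|}\,\mathbb E[a_xa'_y].
$$

For each $x$, only boundedly many sites $y$ are within distance $r$. With $Qf(F)=e^{-t_0\Lambda}\mathbb E_Ff(F_{t_0})$, we obtain

$$
QW\le\tfrac12W+K_1N. \tag{3.5}
$$

*Killing at simple states.* Let $\tilde Q$ be $Q$ with the contribution of simple $F_{t_0}$ removed. Let $\mathcal E$ be the set of nonconstant states with $W\le4K_1N$. Since $W\ge Ne^{\delta\operatorname{diam}A/2}$, the set $\mathcal E$ is finite up to translations.

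For $F\in\mathcal E$ and $z\in A(F)$, the event $F_{t_0}=\sigma_z$ therefore has a probability bounded below. By (3.4), $\tilde Q\Phi\le\Phi-c_1N$ on $\mathcal E$, for some $c_1>0$.

Set $K_2=K_1/c_1$ and $U=W+K_2\Phi$. On $\mathcal E$, the gain $K_2c_1N$ cancels the last term of (3.5). Outside $\mathcal E$, that term is at most $W/4$. In both cases

$$
\tilde QU\le U-\frac W4\le\Big(1-\frac1{4(1+K_2)}\Big)U ,
$$

where we used $\Phi\le N\le W$. Iterating this inequality proves (3.3) at multiples of $t_0$. The bound $\mathbb E_FN(F_s)\le KN(F)$ for $s\le t_0$ covers the other times. All constants are locally uniform in $\kappa$.

### 3.3. The renewal equation

Start from $\sigma_0$. Let $\tau$ be the first time, at or after the first ring at the origin, at which $F_t$ is simple. Write $F_\tau=\sigma_Z$, and set

$$
\varphi(k,\lambda)=\mathbb E[e^{k\cdot Z-\lambda\tau};\ \tau<\infty].
$$

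Taking $\eta<M+\Lambda$, (3.3) gives $\mathbb E[N(F_t);\tau>t]\le Ke^{t(\Lambda-\eta)}$. If $t<\tau\le t+1$, then $Z$ lies in the unit-time light cone of a site of $A(F_t)$. The same bound therefore holds for $\mathbb E[e^{\kappa\cdot Z};t<\tau\le t+1]$. It follows that $\varphi$ is analytic for $\operatorname{Re}\lambda>\Lambda(\kappa)-\eta$.

Stopping the martingale $e^{-t\Lambda}\Phi(F_t)$ at $\min(\tau,t)$, and letting $t\to\infty$, gives

$$
\varphi(\kappa,\Lambda(\kappa))=1. \tag{3.6}
$$

The weight $e^{\kappa\cdot Z-\Lambda\tau}$ thus defines a probability law $\mathbb P_\kappa$ for $(Z,\tau)$, with exponential moments. Under this law $\tau$ has a density. Moreover each $y\in\mathcal N$ is a possible value of $Z$: the first update can depend on $\sigma_y$, and the other spins can then be fixed.

The implicit function theorem shows that $\Lambda$ is analytic, with

$$
\nabla\Lambda=\frac{\mathbb E_\kappa Z}{\mathbb E_\kappa\tau},\qquad
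\Lambda''=\frac{\mathbb E_\kappa[(Z-\tau\nabla\Lambda)^{\otimes2}]}{\mathbb E_\kappa\tau}. \tag{3.7}
$$

Since $Z$ is discrete and $\tau$ has a density, a null vector of $\Lambda''$ would be orthogonal to every value of $Z$. By (C), $\Lambda''$ is positive definite. Taylor's formula then gives the bound on $\operatorname{Re}\Lambda(k)$ in (ii).

Decomposing histories at time $\tau$ gives

$$
\hat G_t(k)=b_t(k)+\mathbb E[e^{k\cdot Z}\hat G_{t-\tau}(k);\ \tau\le t], \tag{3.8}
$$

where $b_t$ is the contribution of $\tau>t$. We have $\|b_t(k)\|\le Ke^{t(\Lambda(\kappa)-\eta)}$ and $b_t(\kappa)\ge e^{-Mt}$.

Let $\tilde b$ be the Laplace transform of $b_t$. The transform of $\hat G_t-b_t$ is $\tilde b\varphi/(1-\varphi)$. The waiting time for the first ring contributes a factor $1/(M+\lambda)$ to both $\tilde b$ and $\varphi$. This transform is therefore $O(|\operatorname{Im}\lambda|^{-2})$, and the inversion integral converges absolutely.

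We now locate the zeros of $1-\varphi$. There are none for $\operatorname{Re}\lambda>\Lambda(\kappa)$. On the line $\operatorname{Re}\lambda=\Lambda(\kappa)$, $\varphi$ is the characteristic function of $\mathbb P_\kappa$. It can equal $1$ only if $\operatorname{Im}\lambda=0$, because $\tau$ has a density, and then only if $q=0$, by (C). This zero is simple.

By compactness, the contour can be moved a fixed distance to the left of $\Lambda(\kappa)$. For small $q$ it crosses just the pole $\Lambda(k)$, and for the other $q$ it crosses none. This proves (ii) and (iii) for $j=0$, with

$$
\psi(k)=-\frac{\tilde b(k,\Lambda(k))}{\partial_\lambda\varphi(k,\Lambda(k))},\qquad
\psi(\kappa)\ge\frac1{(M+\Lambda)\,\mathbb E_\kappa\tau}.
$$

The same argument applies to $n_\kappa(t)$ and to $p_\kappa(t)=\sum_ze^{\kappa\cdot z}\,\mathbb P(F_t=\sigma_z)$. They obey (3.8) with $b_t$ replaced by $\mathbb E[N(F_t);\tau>t]$ and by $e^{-Mt}$, respectively. Both are thus $\asymp e^{t\Lambda}$. Since $p_\kappa(t)\le\hat G_t(\kappa)\le n_\kappa(t)$, this proves (i).

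For $j=1$, note that $\partial_t^2P_t\sigma_0=P_tL^2\sigma_0$ and that $L^2\sigma_0$ is local. Hence $\|\partial_t^2\hat G_t(k)\|\le Kn_\kappa(t)\le Ke^{t\Lambda}$. Apply to the remainders the inequality

$$
\|f'(t)\|\le\frac2\varepsilon\sup_{[t,t+\varepsilon]}\|f\|+\varepsilon\sup_{[t,t+\varepsilon]}\|f''\|,\qquad\varepsilon=e^{-\eta t/2}.
$$

This gives the claim with $\eta/2$ in place of $\eta$.

Finally, consider a family. Finite-time expectations are continuous in $V$, as is seen by using the same clocks and variables $\zeta$. The function $p_\kappa$ is supermultiplicative, so $\Lambda=\sup_tt^{-1}\ln p_\kappa(t)$. Together with (3.2), this shows that $\Lambda$ is jointly continuous.

The strict finite-time inequalities of section 3.2 therefore persist near each $(\kappa,V)$. The tails in (3.3) are locally uniform, and $\varphi$ and $\tilde b$ are continuous in $V$. The last assertion of Proposition 1 follows by compactness. ∎

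## 4. Nonequilibrium stationary state: general properties

Introduce

$$
\Theta(\kappa)=\Lambda(\kappa)+\Lambda(-\kappa),\qquad\mathcal K=\{\kappa:\Theta(\kappa)\le0\}.
$$

In the spherical model of [4], $-\Lambda$ and $-\Theta/2$ correspond to $\Omega+\mu^2$ and $\omega+\mu^2$ at imaginary momentum.

Equation (3.6) gives $e^{\kappa\cdot y}\,\mathbb E[e^{-\Lambda(\kappa)\tau};Z=y]\le1$ for $y\in\mathcal N$. So $\kappa\cdot y$ is bounded above wherever $\Lambda$ is. On $\mathcal K$ we have $\Lambda(\pm\kappa)\le M$, and therefore $\mathcal K$ is compact, uniformly in a family. For two-sided dynamics, $\Lambda$ has compact sublevel sets and a unique minimum point $\kappa_0$.

**Theorem 1.** *Consider two-sided dynamics obeying (A)–(C), and set*

$$
\alpha_R=-\Lambda(\kappa_0),\qquad\alpha_C=-\min_{\mathcal K}\Lambda .
$$

*Then $R(t)\approx B_R\,t^{-D/2}e^{-\alpha_Rt}$ and $-C'(t)\approx\alpha_CC(t)$ as $t\to\infty$. The following alternatives hold, with positive amplitudes $B_R$, $B_C$, $B_X$.*

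* *Regime I ($\Theta(\kappa_0)<0$). We have $\alpha_C=\alpha_R$ and $C(t)\approx B_C\,t^{-D/2}e^{-\alpha_Rt}$. The ratio $X(t)$ has the positive limit*

$$
X_\infty=\frac{\langle w_0\psi(\kappa_0)\rangle}{2\alpha_R\displaystyle\int_0^\infty e^{-\alpha_Ru}\langle w_0\psi(\kappa_0)\hat G_u(-\kappa_0)\rangle\,du}\asymp\frac{|\Theta(\kappa_0)|}{\alpha_R}. \tag{4.1}
$$

* *Regime II ($\Theta(\kappa_0)>0$). We have $\alpha_C<\alpha_R$, and*

$$
C(t)\approx B_C\,t^{-(D-1)/2}e^{-\alpha_Ct},\qquad X(t)\approx B_X\,t^{-1/2}e^{-(\alpha_R-\alpha_C)t}. \tag{4.2}
$$

* *Borderline situation ($\Theta(\kappa_0)=0$). Equation (4.2) holds with $\alpha_C=\alpha_R$, so that $X(t)\approx B_X\,t^{-1/2}$.*

### 4.1. Response and correlation functions

Write $\int_q$ for the normalised integral over $[-\pi,\pi]^D$. We have $R(t)=2\int_q\langle w_0\hat G_t(\kappa_0+iq)\rangle$. Since $\nabla\Lambda(\kappa_0)=0$, Proposition 1 reduces this to a Gaussian integral, and

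$$
B_R=\frac{2\langle w_0\psi(\kappa_0)\rangle}{\sqrt{\det(2\pi\Lambda''(\kappa_0))}}. \tag{4.3}
$$

For the correlation function we use

$$
L(fg)-fLg-gLf=4\sum_zw_z\nabla_zf\,\nabla_zg .
$$

Apply this to $P_u\sigma_x$ and $P_{t+u}\sigma_0$, take the stationary average, and integrate over $u$. Stationarity and ergodicity give

$$
C(x,t)=4\int_0^\infty du\sum_z\langle w_0\,G_u(z-x)\,G_{t+u}(z)\rangle . \tag{4.4}
$$

All terms are nonnegative. By Proposition 1(i),

$$
\hat C(\kappa,t):=\sum_xe^{\kappa\cdot x}C(x,t)=4\int_0^\infty\langle w_0\hat G_u(-\kappa)\hat G_{t+u}(\kappa)\rangle\,du\asymp\frac{e^{t\Lambda(\kappa)}}{|\Theta(\kappa)|} \tag{4.5}
$$

if $\Theta(\kappa)<0$, and the sum diverges otherwise. Thus $\mathcal K$ is a static object: its interior is the domain of convergence of the structure factor $\chi(\kappa)=\hat C(\kappa,0)$.

At $x=0$, (4.4) reads $C(t)=\int_0^\infty I(u,t+u)\,du$, where, for any real $\kappa$,

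$$
I(u,s)=4\int_q\langle w_0\,\hat G_s(\kappa+iq)\,\hat G_u(-\kappa-iq)\rangle . \tag{4.6}
$$

Bound the last factor by $\hat G_u(-\kappa)$, and use (ii) and (iii) for the other one. For $s\ge1$, $u\geq0$, $j=0,1$ and $\kappa$ in a compact set,

$$
|\partial_s^jI(u,s)|\le Ks^{-D/2}e^{s\Lambda(\kappa)+u\Lambda(-\kappa)}. \tag{4.7}
$$

This also justifies differentiating $C(t)$ under the integral.

### 4.2. Weak violation

Suppose $\Theta(\kappa_0)<0$ and take $\kappa=\kappa_0$. At fixed $u$, the Gaussian integral gives

$$
t^{D/2}e^{\alpha_Rt}\,\partial_s^jI(u,t+u)\to(-\alpha_R)^j\,\frac{4e^{-\alpha_Ru}\langle w_0\psi(\kappa_0)\hat G_u(-\kappa_0)\rangle}{\sqrt{\det(2\pi\Lambda''(\kappa_0))}} .
$$

By (4.7), the left-hand side is bounded in modulus by $Ke^{u\Theta(\kappa_0)}$, which is integrable. Dominated convergence and (4.3) give Regime I and the formula in (4.1). The estimate there follows from Proposition 1(i).

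In a family, $\kappa_0$ and the unique stationary state depend continuously on $V$. So does $X_\infty$ within Regime I.

For the directed chain, $\hat G_t=e^{t\Lambda}$ and $\psi=1$. Equation (4.1) then reduces to $X_\infty=\Theta(\kappa_0)/(2\Lambda(\kappa_0))$, which is the result of [3] and has the form found in [4].

### 4.3. Strong violation and the borderline

Suppose $\Theta(\kappa_0)\ge0$. For $\rho\ge0$, let $\kappa_\rho$ be the minimum point of $\Lambda+\rho\Theta$, and let $f(\rho)$ be the minimum value. The function $\Theta$ is even and strictly convex, so it is smallest at the origin. It follows that $\kappa_\rho$ stays in the compact set $\{\Lambda\le\Lambda(0)\}$, and tends to $0$ as $\rho\to\infty$.

The function $f$ is concave, with

$$
f'(\rho)=\Theta(\kappa_\rho),\qquad f''(\rho)=-\nabla\Theta\cdot(\Lambda''+\rho\Theta'')^{-1}\nabla\Theta\,\big|_{\kappa_\rho}.
$$

We have $f'(0)\ge0$ and $f'(\infty)=2\Lambda(0)<0$, so $f'$ vanishes at some $\rho_*\ge0$. The point $\kappa_*=\kappa_{\rho_*}$ lies on the boundary of $\mathcal K$, where $\nabla\Theta\ne0$. Hence $f''(\rho_*)<0$, and $\rho_*$ is unique. It is zero exactly in the borderline situation.

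On $\mathcal K$ we have $\Lambda\ge\Lambda+\rho_*\Theta\ge f(\rho_*)=\Lambda(\kappa_*)$. Therefore $f(\rho_*)=-\alpha_C$, while $f(0)=-\alpha_R$.

Choose $\kappa=\kappa_{u/t}$ in (4.6), with $s=t+u$, and write $u=\rho_*t+y\sqrt t$. At fixed $y$ (positive if $\rho_*=0$), both $u$ and $s$ tend to infinity, so Proposition 1(ii) applies to both factors. The term linear in $q$ in the exponent vanishes by the choice of $\kappa$. Hence

$$
t^{D/2}e^{\alpha_Ct}\,\partial_s^jI(u,t+u)\to(-\alpha_C)^j\,\frac{4\langle w_0\psi(\kappa_*)\psi(-\kappa_*)\rangle}{\sqrt{\det[2\pi(\Lambda''+\rho_*\Theta'')(\kappa_*)]}}\;e^{f''(\rho_*)y^2/2}.
$$

By (4.7) and the concavity of $f$, the left-hand side is bounded in modulus by

$$
Ke^{t[f(u/t)-f(\rho_*)]}\le Ke^{-c\min(y^2,|y|)} .
$$

We may therefore integrate the limit, with $du=\sqrt t\,dy$. The integral runs over the whole line in Regime II and over a half-line on the borderline. This proves (4.2), with $B_X=B_R/(\alpha_CB_C)$. ∎

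### 4.4. Both regimes occur in every dimension

Consider the Ising analogue of the dynamics of [4]:

$$
w_x=\frac12\Big[1-\sigma_x\tanh\Big(\frac1T\sum_{a=1}^D\big((1+V_a)\sigma_{x-e_a}+(1-V_a)\sigma_{x+e_a}\big)\Big)\Big],\qquad|V_a|\le1 .
$$

Assumptions (A) and (C) hold. For $T>2D$, (B) follows from the usual contraction criterion ([18], Theorem I.4.1).

At $V=0$, symmetry gives $\kappa_0=0$, so a neighbourhood of $V=0$ is in Regime I. On a face $V_a=\pm1$ of the cube, the component $Z_a$ cannot change sign and is not identically zero. By (3.7), $\nabla\Lambda$ then vanishes nowhere.

By compactness, the set of $V$ for which $\nabla\Lambda$ vanishes somewhere in $\mathcal K$ is closed. It is disjoint from the faces, so all interior velocities close enough to the faces are in Regime II. The borderline set thus separates the origin from the boundary of the cube, as it does in the spherical model.

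## 5. The square lattice: totally asymmetric dynamics

We now take $V=1$ in (2.2). Put $J=\sinh^22\beta$, and consider the quantum Ising chain on a ring of $\ell$ sites,

$$
H=-\sum_j\big(s^1_j+J\,s^3_js^3_{j+1}\big).
$$

Here $s^1_j$ flips spin $j$ and $s^3_j$ multiplies by it. Let $\Psi$ be the normalised ground state and $E_0$ its energy.

**Proposition 2.** *For $V=1$ and $T\ge T_c$, in the Gibbs state,*

$$
C\big((j,-j),t\big)=\lim_{\ell\to\infty}\Big(\Psi,\ s^3_j\,\exp\Big[-\frac{t\,(H-E_0)}{2(1+J)}\Big]\,s^3_0\,\Psi\Big). \tag{5.1}
$$

### 5.1. The dynamics of one diagonal

Form a cylinder by identifying $x$ with $x+(\ell,-\ell)$. Each diagonal $x_1+x_2=n$ becomes a ring, with sites labelled by $j=x_1$. Under the Gibbs measure, successive diagonals form a Markov chain with transfer matrix

$$
\mathcal T(\xi,\xi')=e^{\beta B},\qquad B=\sum_j\xi_j(\xi'_j+\xi'_{j+1}).
$$

Expanding the flip factors as in (2.3), one finds that the matrix elements of $H\mathcal T$ and of $\mathcal TH$ both equal

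$$
-\mathcal T(\xi,\xi')\Big[\ell(1+J)-\tfrac12B\sinh4\beta+J\sum_j(\xi_j\xi_{j+1}+\xi'_j\xi'_{j+1})\Big].
$$

This is the commutation relation of [12]. The Perron vector of $\mathcal T$ is therefore a positive eigenvector of $H$, and so it equals $\Psi$. It is also the left Perron vector, because transposing $\mathcal T$ amounts to rotating one ring.

It follows that a single diagonal has the law $\Psi^2$. Condition on all diagonals $n\ge0$, with diagonal $0$ in state $\xi$. The law of diagonal $-1$ is then proportional to $\Psi(\xi')\mathcal T(\xi',\xi)$.

By (2.3), the rate $w_j^-$ on diagonal $0$ equals $\mathcal T(\xi',\xi^j)/[2(1+J)\mathcal T(\xi',\xi)]$. Its conditional mean is therefore $\Psi(\xi^j)/[2(1+J)\Psi(\xi)]$. For a function $g$ of diagonal $0$, the conditional mean of $L_{-1}g$ is thus

$$
\mathcal Lg=\frac1{2(1+J)}\sum_j\frac{\Psi(\xi^j)}{\Psi(\xi)}\,[g(\xi^j)-g(\xi)]=-\frac{\Psi^{-1}(H-E_0)(\Psi g)}{2(1+J)} .
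$$

At $V=1$, the function $P_t\sigma_0$ depends only on diagonals $n\ge0$. Hence (2.4) gives

$$
\frac d{dt}\langle g\,P_t\sigma_0\rangle=\langle(L_{-1}g)\,P_t\sigma_0\rangle=\langle(\mathcal Lg)\,P_t\sigma_0\rangle .
$$

This is a closed finite linear system, with solution $\langle g\,P_t\sigma_0\rangle=\langle(e^{t\mathcal L}g)\,\sigma_0\rangle$. Taking $g=\xi_j$ gives (5.1) on the cylinder. Uniqueness of the Gibbs state for $T\ge T_c$ and the light-cone bound allow the limit $\ell\to\infty$. ∎

Known results on the quantum chain thus apply to the kinetic model. For instance, its critical autocorrelation function [19] gives $C(t)\asymp t^{-1/4}$ at long times for $T=T_c$.

### 5.2. The decay rate

Let $T>T_c$, so that $J<1$. Let $E_1$ be the lowest energy among states which are odd under global spin reversal. The free-fermion solution [20] gives $E_1-E_0\to2(1-J)$ as $\ell\to\infty$. Therefore

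$$
\alpha_\ell:=\frac{E_1-E_0}{2(1+J)}\to\frac{1-J}{1+J}=1-2\gamma^2. \tag{5.2}
$$

In the basis of products of spins, $-H$ has nonnegative off-diagonal entries and is irreducible in each parity sector. The lowest state of each sector thus has positive components. Since $s^3_0$ permutes the basis, its matrix element between these two states is positive.

The autocorrelation function $C^{(\ell)}$ of the cylinder consequently obeys, for some $c_\ell>0$,

$$
c_\ell\,e^{-\alpha_\ell t}\le C^{(\ell)}(t)\le e^{-\alpha_\ell t},\qquad-\frac{dC^{(\ell)}}{dt}\ge\alpha_\ell\,C^{(\ell)}. \tag{5.3}
$$

## 6. The square lattice: arbitrary velocity

A reflection exchanges $V$ and $-V$, so we take $V\ge0$. The velocity is shown as an index when needed.

**Theorem 2.** *For the directed Ising model (2.2) at any $T>T_c$, there is a unique $V_c\in(0,1)$ with the following properties.*

* *Regime I holds for $0\le V<V_c$. The limit $X_\infty$ is positive and continuous in $V$. It equals $1$ at $V=0$, and $X_\infty\asymp V_c-V$ as $V\uparrow V_c$.*

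* *The borderline situation holds at $V=V_c$, where $X(t)\approx B_Xt^{-1/2}$.*

* *Regime II holds for $V_c<V<1$. The ratio $X(t)$ also decays exponentially at $V=1$.*

*For $V_c\le V\le1$, the decay rate of the autocorrelation function is*

$$
\alpha_C=V\Big(1-2\tanh^2\frac2T\Big). \tag{6.1}
$$

*Near the threshold, $\alpha_R-V(1-2\gamma^2)\asymp(V-V_c)^2$.*

### 6.1. Comparison of two velocities

The stationary state does not depend on $V$. By (4.5), neither does $\mathcal K$. Put $\lambda_V=\Lambda_V/V$, and let $0<V'<V\le1$. We have

$$
\frac{L_V}V-\frac{L_{V'}}{V'}=-\Big(\frac1{V'}-\frac1V\Big)L_0,\qquad
-\langle fL_0g\rangle=2\sum_z\langle w^{(0)}_z\nabla_zf\,\nabla_zg\rangle,
$$

where $w^{(0)}$ is the rate at $V=0$. Differentiate $\langle(P^{(-V)}_{u/V}\sigma_x)(P^{(V')}_{(t-u)/V'}\sigma_0)\rangle$ with respect to $u$, use (2.4), and integrate from $0$ to $t$. The result is

$$
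C_V\Big(x,\frac tV\Big)-C_{V'}\Big(x,\frac t{V'}\Big)=2\Big(\frac1{V'}-\frac1V\Big)\int_0^tdu\sum_z\big\langle w_0^{(0)}\,G^{(-V)}_{u/V}(z-x)\,G^{(V')}_{(t-u)/V'}(z)\big\rangle\ge0. \tag{6.2}
$$

Take $\kappa$ in the interior of $\mathcal K$, multiply by $e^{\kappa\cdot x}$ and sum over $x$. By reflection, $\Lambda_{-V}(-\kappa)=\Lambda_V(\kappa)$. Proposition 1(i) then gives

$$
\hat C_V\Big(\kappa,\frac tV\Big)-\hat C_{V'}\Big(\kappa,\frac t{V'}\Big)\asymp(V-V')\int_0^te^{u\lambda_V+(t-u)\lambda_{V'}}\,du .
$$

By (4.5), the two terms on the left are $\asymp\chi(\kappa)e^{t\lambda_V}$ and $\asymp\chi(\kappa)e^{t\lambda_{V'}}$. The constants are uniform in $\kappa$, and in $V,V'$ bounded away from zero.

If $\lambda_V<\lambda_{V'}$, the left-hand side would become negative. If $\lambda_V=\lambda_{V'}$, the right-hand side would be too large by a factor $t$. Thus $\lambda_V>\lambda_{V'}$, and comparing the two sides as $t\to\infty$ gives

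$$
\lambda_V(\kappa)-\lambda_{V'}(\kappa)\asymp\frac{V-V'}{\chi(\kappa)}. \tag{6.3}
$$

The structure factor diverges at the boundary of $\mathcal K$. On this boundary, therefore, the dispersion relation is exactly linear in the velocity:

$$
\Lambda_V(\kappa)=V\Lambda_1(\kappa)\qquad(\kappa\in\partial\mathcal K). \tag{6.4}
$$

### 6.2. The critical velocity

The model is invariant under the exchange of the two axes. By strict convexity, the minimum points of $\Lambda_V$ in the plane and in $\mathcal K$ lie on the line $\kappa=-(\nu,\nu)$. We regard all functions as functions of $\nu$. The set $\mathcal K$ meets this line in an interval $[-m,m]$, and we write $\nu_0$ for the minimum point of $\Lambda_V$.

At $V=1$ both components of $Z$ are nonnegative, with positive means. By (3.7), $\Lambda_1'(\nu)<0$ everywhere. In particular $\alpha_*:=-\Lambda_1(m)$ is positive. Equation (6.4) and $\Theta(m)=0$ give

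$$
\Lambda_V(\pm m)=\mp V\alpha_* .
$$

Since $\Lambda_V(-m)>0>\Lambda_V(0)$, we have $\nu_0>-m$. The regime is therefore decided by the slope

$$
d(V)=\lambda_V'(m).
$$

Regime I corresponds to $d>0$, the borderline to $d=0$, and Regime II to $d<0$.

As $\nu\uparrow m$ we have $1/\chi\asymp|\Theta|\asymp m-\nu$. Divide (6.3) by $m-\nu$ and use (6.4). This gives

$$
d(V')-d(V)\asymp V-V'\qquad(V'<V). \tag{6.5}
$$

So $d$ is continuous and strictly decreasing on $(0,1]$, and we have just seen that $d(1)<0$.

As $V\to0$, $\Lambda_V(0)$ tends to a negative limit, while $\Lambda_V(m)=-V\alpha_*$ tends to zero. By convexity, $d(V)>0$ for small $V$. Hence $d$ has exactly one zero $V_c$, which lies in $(0,1)$. At $V=0$ the dynamics is reversible, with $\kappa_0=0$ and $X\equiv1$.

Near $V_c$, (6.5) and the positivity of $\Lambda''$ give $(m-\nu_0)/(V_c-V)\asymp1$. Equation (4.1) then gives $X_\infty\asymp V_c-V$. Similarly,

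$$
\alpha_R-V\alpha_*=\Lambda_V(m)-\Lambda_V(\nu_0)\asymp(V-V_c)^2 .
$$

For $V_c\le V<1$ the minimum over $\mathcal K$ is at $\nu=m$, so that $\alpha_C=V\alpha_*$.

### 6.3. The exact decay rate

It remains to show that $\alpha_*=1-2\gamma^2$. Equations (6.2), (5.2) and (5.3) give

$$
C_V(t)\le C_1(Vt)\le e^{-V(1-2\gamma^2)t}. \tag{6.6}
$$

Taking $V\in(V_c,1)$, we conclude that $\alpha_*\ge1-2\gamma^2$.

For the converse take $V=1$ and $\kappa=-(\nu,\nu)$ with $0<\nu<m$. Let $\varepsilon>0$ satisfy $\Theta(\kappa)+2\varepsilon<0$. Choose $t_0$ such that

$$
n_{\pm\kappa}(t_0)<e^{t_0(\Lambda_1(\pm\kappa)+\varepsilon)} .
$$

The weight $e^{\kappa\cdot x}$ is well defined on the cylinder of section 5. By the light-cone bound, these strict inequalities also hold there for large $\ell$. Submultiplicativity then gives $n_{\pm\kappa}(t)\le Ke^{t(\Lambda_1(\pm\kappa)+\varepsilon)}$ on the cylinder, at all times.

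In particular $n_0\le(n_\kappa n_{-\kappa})^{1/2}$ tends to zero. The cylinder dynamics is thus ergodic, and (4.4) applies to it. We obtain

$$
C^{(\ell)}(t)\le K\int_0^\infty n_{-\kappa}(u)\,n_\kappa(t+u)\,du\le Ke^{t(\Lambda_1(\kappa)+\varepsilon)} .
$$

The lower bound in (5.3) now gives $\alpha_\ell\ge-\Lambda_1(\kappa)-\varepsilon$. Letting $\ell\to\infty$, then $\varepsilon\to0$ and $\nu\to m$, we get $1-2\gamma^2\ge\alpha_*$. This proves (6.1) for $V<1$.

Finally, let $V=1$. The two inequalities in (6.6), used with any velocity in $(V_c,1)$, give $C_1(t)=e^{-(1-2\gamma^2+o(1))t}$. By (5.3), $-C_1'\ge(1-2\gamma^2)C_1$.

The spins at $e_1$ and $e_2$ evolve independently of $\sigma_0$. A discrepancy at the origin between two coupled copies disappears at the rate

$$
w_0(\sigma)+w_0(\sigma^0)=1+\gamma^2\sigma_{e_1}\sigma_{e_2}\ge1-\gamma^2 ,
$$

and never reappears there. Hence $R(t)\le Ke^{-(1-\gamma^2)t}$, and $X(t)\le e^{-(\gamma^2-o(1))t}$. This completes the proof of Theorem 2. ∎

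## 7. Discussion

The transition found in [3, 4] does not require linear equations of motion. For two-sided attractive dynamics with exponential relaxation, the violation is weak exactly when the minimum of the dispersion relation lies inside the domain of convergence of the static structure factor. The power-law prefactors, including the borderline law $t^{-1/2}$, depend only on the regime and the dimension. Neither a Gibbsian stationary state nor spin-reversal symmetry is needed.

For the directed Ising model, Theorem 2 proves the scenario observed in [5] throughout the paramagnetic phase. Although the dispersion relation is not known in closed form, its value at the one point which controls Regime II is. The rate (6.1) is the two-dimensional counterpart of the rate $V\sqrt{1-\gamma^2}$ of the chain [3], and it vanishes linearly at $T_c$. At the temperature $T=3$ used in [5], it equals $0.3207\,V$ to four digits.

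Some features of the solvable models are not established here. We have no closed expression for $V_c(T)$, and have not proved that it vanishes at $T_c$. We have also not proved that $X_\infty$ decreases monotonically with $V$, or that it stays below unity in the whole of Regime I. Non-attractive dynamics and the aging regimes studied in [4] lie outside the present method.
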